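\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{\sc Theorem}[section]
\newtheorem{lemma}[theorem]{\sc Lemma}
\newtheorem{proposition}[theorem]{\sc Proposition}
\newcommand{\R}{{\mathbf R}}
\newcommand{\Z}{{\mathbf Z}}
\newcommand{\eps}{\varepsilon}

\title[Triebel--Lizorkin and $\alpha$-modulation spaces]{The inclusion relation between Triebel--Lizorkin and weighted $\alpha$-modulation spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine all inclusions, in both directions, between the Triebel--Lizorkin spaces $F^{p,r}_s$ and the $\alpha$-modulation spaces $M^{u,q}_{\omega,\alpha}$. The exponents $p,r,u,q\in(0,\infty]$ and $\alpha\in[0,1)$ are arbitrary, and $\omega$ is any monotone or doubling radial weight. As applications, we obtain the corresponding criterion for $L^p$-Sobolev spaces and prove a conjecture of Kobayashi and Sugimoto on $e^{i|D|^\beta}$, $\beta>2$.
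\end{abstract}

\maketitle

\section{Introduction}

Feichtinger's modulation spaces \cite{Fei} measure a distribution by cutting its Fourier transform into unit cubes. Gr\"obner's $\alpha$-modulation spaces \cite{Gro} use cubes of side about $\langle\xi\rangle^\alpha$ instead, while Sobolev and Triebel--Lizorkin spaces are built on dyadic shells. Definitions are given in Section 2. The comparison of these scales is governed by the numbers
\[
d_1=0,\qquad d_2=1/p+1/q-1,\qquad d_3=1/q-1/p,
\]
through the indices $\nu_1(p,q)=\max_i d_i$ and $\nu_2(p,q)=\min_i d_i$. For Besov spaces this was shown by Toft \cite{Toft} and Sugimoto--Tomita \cite{ST}. For Sobolev spaces the answer is as follows.

\begin{theorem}[Kobayashi--Sugimoto \cite{KS}]\label{KS}
Let $1\le p,q\le\infty$ and $s\in\R$.
\begin{enumerate}
\item $L^p_s\hookrightarrow M^{p,q}$ if and only if $s>n\nu_1$, or $s=n\nu_1$ and either $1<p\le q$ or $(p,q)=(1,\infty)$.
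\item $M^{p,q}\hookrightarrow L^p_s$ if and only if $s<n\nu_2$, or $s=n\nu_2$ and either $q\le p<\infty$ or $(p,q)=(\infty,1)$.
\end{enumerate}
\end{theorem}

Local Hardy spaces had been treated earlier in \cite{KMT}. Kato \cite{Kato} extended both results to $\alpha$-modulation spaces, and Zhao--Gao--Guo \cite{ZGG} did so with different Lebesgue exponents on the two sides. These works cover $F^{p,2}_s$ with power weights. Guo--Wu--Zhao \cite{GWZ} treated $F^{p,r}_s$ for every $r$ when $\alpha=0$ and $p\le1$, and posed the case $1<p<\infty$ as an open problem. For $\alpha=0$ and power weights, Lu \cite{Lu} allowed different Lebesgue exponents and also obtained results on Triebel--Lizorkin spaces. For general weights, Voigtlaender \cite{Voi} characterized the inclusions of decomposition spaces into $W^{k,p}$ when $p\le2$ or $p=\infty$, leaving a gap for $2<p<\infty$.

The purpose of this paper is to remove all restrictions on the exponents and to allow general radial weights. Throughout,
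\[
0<p,r,u,q\le\infty,\qquad 0\le\alpha<1,\qquad s\in\R,
\]
and we put
\[
\sigma_\kappa=\sigma_\kappa(p)=n\alpha(1/p-1/u)+n(1-\alpha)\nu_\kappa(p,q),\qquad\kappa=1,2.
\]
We first state the results without weights.

\begin{theorem}\label{T1}
$F^{p,r}_s\hookrightarrow M^{u,q}_{0,\alpha}$ if and only if $p\le u$ and one of the following holds:
\begin{enumerate}
\item $s>\sigma_1$;
\item $s=\sigma_1$ and $q\ge\max(p,r)$;
\item $s=\sigma_1$, $q\ge p$ and $1/p+1/q>1$;
\item $s=\sigma_1$, $p<u$, $\alpha>0$ and $1/q<\min(1/p,1-1/p)$.
\end{enumerate}
\end{theorem}

\begin{theorem}\label{T2}
$M^{u,q}_{0,\alpha}\hookrightarrow F^{p,r}_s$ if and only if $u\le p$ and one of the following holds:
\begin{enumerate}
\item $s<\sigma_2$;
\item $s=\sigma_2$ and $q\le\min(p,r)$;
\item $s=\sigma_2$, $q\le p$ and $1/p+1/q<1$;
\item $s=\sigma_2$, $u<p<\infty$, $\alpha>0$ and $1/q>\max(1/p,1-1/p)$.
\end{enumerate}
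\end{theorem}

The case $\alpha=0$, $u=p$ answers the problem in \cite{GWZ}. In the region $1<p<2$, $p\le q<p'$ singled out there, the best exponent is $r=\infty$, and not the value $r=p'$ given by interpolation. For $\alpha=0$ we claim no priority for cases contained in \cite{Lu}. Condition (4) has no counterpart when $\alpha=0$.

We call a weight $\omega:[1,\infty)\to(0,\infty)$ \emph{admissible} if it is monotone, or if it is doubling in the sense that $\omega(x)\approx\omega(y)$ for $x\le y\le2x$. To state the weighted result, put
\[
\gamma_1=-\alpha,\qquad\gamma_2=-1,\qquad\gamma_3=1-2\alpha,
\]
and let $\Gamma_\kappa$ be the convex hull of $\{\gamma_i: d_i=\nu_\kappa(p,q)\}$. For each $\kappa$ we divide the parameters into three types:
\[
\begin{array}{c|c|c|c}
 &\text{type I}&\text{type II}&\text{type III}\\ \hline
u=p&\Gamma_\kappa\ne\{-1\}&\Gamma_\kappa=\{-1\}&\text{never}\\
u\ne p&0\in\Gamma_\kappa&\Gamma_\kappa=\{\gamma\},\ \gamma\ne0&\text{otherwise}
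\end{array}
\]
There is one exception: the case $\kappa=2$, $u<p=\infty$, $q<1$, $\alpha>0$ is declared to be of type III.

Let $\mathcal J_\kappa$ be the partition of $\{0,1,2,\dots\}$ into one block (type I), into single points (type II), or into the blocks $J_m=\{j:2^m\le j+1<2^{m+1}\}$, $m\ge0$ (type III). Define
\[
\|c\|_{Z_\kappa^{a,b}}=\big\|\{\|c\|_{\ell^b(J)}\}_{J\in\mathcal J_\kappa}\big\|_{\ell^a}.
\]
Thus $Z^{a,b}_\kappa$ is $\ell^b$, $\ell^a$, or a mixed-norm space, respectively. Our main result is the following.

\begin{theorem}\label{main}
Let $\omega$ be admissible.
\begin{enumerate}
\item $F^{p,r}_s\hookrightarrow M^{u,q}_{\omega,\alpha}$ if and only if $p\le u$ and
$\{2^{j(\sigma_1-s)}\omega(2^j)\}_{j\ge0}\in Z_1^{t,\tau}$, where
\[
\frac1t=\Big(\frac1q-\frac1p\Big)_+,\qquad \frac1\tau=\Big(\frac1q-\frac1{\max(p,r)}\Big)_+ .
\]
\item $M^{u,q}_{\omega,\alpha}\hookrightarrow F^{p,r}_s$ if and only if $u\le p$ and
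$\{2^{j(s-\sigma_2)}/\omega(2^j)\}_{j\ge0}\in Z_2^{t,\tau}$, where
\[
\frac1t=\Big(\frac1p-\frac1q\Big)_+,\qquad \frac1\tau=\Big(\frac1{\min(p,r)}-\frac1q\Big)_+ .
\]
\end{enumerate}
\end{theorem}

Theorems \ref{T1} and \ref{T2} are the case $\omega=1$. Indeed, the sequence is then geometric, so only the constant sequence needs attention. It belongs to $Z^{t,\tau}_\kappa$ exactly when $\tau=\infty$, or when $t=\infty$ and the type is II. The first alternative is condition (2). If $t=\infty$, then $d_3$ cannot be the only $d_i$ equal to $\nu_\kappa$, so the second alternative is (3) or (4).

Weights reveal effects that powers do not detect. For example, let $u<p<2$, $r<p<q$, and $\omega(x)=x^{s-\sigma_2}(1+\log x)^a$. If $\alpha\ne1/2$, then $M^{u,q}_{\omega,\alpha}\hookrightarrow F^{p,r}_s$ holds exactly when $a>1/p-1/q$. If $\alpha=1/2$, it holds exactly when $a>1/r-1/q$.

The idea behind the three types is that extremal functions at frequency $2^j$ fill balls of radius $2^{j\gamma}$ with $\gamma\in\Gamma_\kappa$. Extremal functions from different shells can then be superposed always, never, or only for comparable $j$. Type II is an analogue of the embeddings of Jawerth \cite{Jaw} and Franke \cite{Fra}. We do not treat weights that oscillate inside a dyadic shell, for which arithmetic questions of $\Lambda(p)$-set type arise when $p>2$.

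Section 2 collects definitions and basic estimates. The two halves of Theorem \ref{main} are proved in Sections 3 and 4. Section 5 treats $L^p_s$ for $1\le p\le\infty$, which closes the gap in \cite{Voi} for $\alpha$-coverings with admissible weights. It also proves the conjecture on unimodular multipliers made in \cite{KS}.

\section{Preliminaries}

\subsection{Basic notation}
All function spaces are on $\R^n$. We write $\widehat f(\xi)=\int f(x)e^{-ix\cdot\xi}dx$, $\langle\xi\rangle=(1+|\xi|^2)^{1/2}$, $\|\cdot\|_p=\|\cdot\|_{L^p}$ and $\|f\|_{L^p_s}=\|\langle D\rangle^sf\|_p$. The spectrum of $f$ is $\operatorname{supp}\widehat f$, and $X\hookrightarrow Y$ means $\|f\|_Y\lesssim\|f\|_X$.

If $g$ has spectrum in a ball of radius $R$, and $|\partial^\mu m|\le C_\mu R^{-|\mu|}$ for all $\mu$, then
\begin{equation}\label{nik}
\|g\|_b\lesssim R^{n(1/a-1/b)}\|g\|_a,\qquad\|m(D)g\|_a\lesssim\|g\|_a
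\end{equation}
for $0<a\le b\le\infty$ (\cite[1.3.2, 1.5.2]{Tri}).

H\"older's inequality and its converse, applied within the blocks and then across them, show that
\begin{equation}\label{holder}
\sup_{c}\frac{\|\{W_jc_j\}\|_{Z_\kappa^{a_1,b_1}}}{\|c\|_{Z_\kappa^{a_0,b_0}}}=\|W\|_{Z_\kappa^{t,\tau}},
\end{equation}
where $1/t=(1/a_1-1/a_0)_+$ and $1/\tau=(1/b_1-1/b_0)_+$. The supremum may be restricted to finitely supported $c$. Note that $Z_\kappa^{q,q}=\ell^q$.

\subsection{Triebel--Lizorkin spaces}
Fix a smooth $\psi_0$ that equals $1$ for $|\xi|\le5/4$ and $0$ for $|\xi|\ge3/2$. Put $\psi_j=\psi_0(2^{-j}\cdot)-\psi_0(2^{1-j}\cdot)$ for $j\ge1$, and $\Delta_j=\psi_j(D)$. If $p<\infty$ or $p=r=\infty$, let
\[
\|f\|_{F^{p,r}_s}=\|\{2^{js}\Delta_jf\}\|_{L^p(\ell^r)}.
\]
If $r<p=\infty$, let
\[
\|f\|_{F^{\infty,r}_s}=\sup_{i\ge0}\sup_Q\Big(\frac1{|Q|}\int_Q\sum_{j\ge i}|2^{js}\Delta_jf|^r\,dx\Big)^{1/r},
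\]
where $Q$ runs over the dyadic cubes of side $2^{-i}$. We have $F^{p,2}_s=L^p_s$ for $1<p<\infty$, and (see \cite{FJ})
\begin{equation}\label{Finf}
\sup_j2^{js}\|\Delta_jf\|_\infty\lesssim\|f\|_{F^{\infty,r}_s}\le\|\{2^{js}\Delta_jf\}\|_{L^\infty(\ell^r)}.
\end{equation}

We discretize as in \cite{FJ}. A \emph{$j$-step function} is a function that is constant on each cube $2^{-j}(m+[0,1)^n)$, $m\in\Z^n$. Fix $\chi\in\mathcal S$ with $\widehat\chi=1$ on $[-2,2]^n$ and $\operatorname{supp}\widehat\chi\subset[-3,3]^n$. For a $j$-step function $h$, put
\[
\Pi_jh(x)=\sum_m h(2^{-j}m)\chi(2^jx-m).
\]
Let $h_j$ be the $j$-step function that agrees with $2^{js}\Delta_jf$ on $2^{-j}\Z^n$. The sampling theorem and Peetre's maximal inequality (\cite[1.4.1, 1.6.2]{Tri}) give
\begin{equation}\label{sample}
\begin{gathered}
2^{js}\Delta_jf=\Pi_jh_j,\qquad \|h_j\|_p\lesssim2^{js}\|\Delta_jf\|_p,\\
\|\{h_j\}\|_{L^p(\ell^r)}\lesssim\|f\|_{F^{p,r}_s}\quad(p<\infty).
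\end{gathered}
\end{equation}

\subsection{Modulation spaces}
Fix a smooth partition of unity $\{\phi_l\}$ with the following properties. Each $\phi_l$ is supported in a ball $B(\xi_l,C\langle\xi_l\rangle^\alpha)$, these balls have bounded overlap, and $|\partial^\mu\phi_l|\le C_\mu\langle\xi_l\rangle^{-\alpha|\mu|}$ (see \cite{HW}). The space $M^{u,q}_{\omega,\alpha}$ consists of the $f\in\mathcal S'$ for which
\[
\|f\|_{M^{u,q}_{\omega,\alpha}}=\big\|\{\omega(\langle\xi_l\rangle)\|\phi_l(D)f\|_u\}_l\big\|_{\ell^q}<\infty.
\]
Our results hold for every choice of the partition. We write $M^{u,q}_{s,\alpha}$ when $\omega(x)=x^s$, and put $M^{u,q}_s=M^{u,q}_{s,0}$ and $M^{u,q}=M^{u,q}_0$. For these last two spaces we use the partition $\{\varphi(\cdot-k)\}_{k\in\Z^n}$, where $\varphi\ge0$ is supported in $[-3/4,3/4]^n$. Then $\varphi=1$ on $[-1/4,1/4]^n$.

Put $\lambda_j=2^{[\alpha j]}$ and $N_j=(2^j/\lambda_j)^n\approx2^{jn(1-\alpha)}$, and define
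\[
\|g\|_{X_j^{u,q}}=\big\|\{\|\varphi(D/\lambda_j-k)g\|_u\}_k\big\|_{\ell^q}=\lambda_j^{-n/u}\|g(\cdot/\lambda_j)\|_{M^{u,q}}.
\]
We abbreviate $X_j=X_j^{u,q}$. Note that
\begin{equation}\label{sigma}
2^{j\sigma_\kappa(b)}\approx\lambda_j^{n(1/b-1/u)}N_j^{\nu_\kappa(b,q)}.
\end{equation}

\begin{lemma}\label{blocks}
Let $\omega_j^-$ and $\omega_j^+$ be the infimum and the supremum of $\omega$ on $[2^{j-k_0},2^{j+k_0}]\cap[1,\infty)$, where $k_0$ is a large fixed integer. Then
\[
\|\{\omega_j^-\|\Delta_jf\|_{X_j}\}\|_{\ell^q}\lesssim\|f\|_{M^{u,q}_{\omega,\alpha}}\lesssim\|\{\omega_j^+\|\Delta_jf\|_{X_j}\}\|_{\ell^q}.
\]
The conditions in Theorem \ref{main} are unchanged if $\omega(2^j)$ is replaced by $\omega_j^-$ or $\omega_j^+$.
\end{lemma}

\begin{proof}
The functions $m_{j,k}=\psi_j\,\varphi(\cdot/\lambda_j-k)$ form a partition of unity and satisfy $|\partial^\mu m_{j,k}|\lesssim\lambda_j^{-|\mu|}$. If the supports of $m_{j,k}$ and $\phi_l$ meet, then $\langle\xi_l\rangle\approx2^j$. Hence each member of either family meets boundedly many members of the other. Expanding each family in terms of the other and using \eqref{nik}, we get the two inequalities.

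For doubling $\omega$ we have $\omega_j^\pm\approx\omega(2^j)$. For monotone $\omega$ and $j\ge k_0$, the numbers $\omega_j^\pm$ are $\omega(2^{j\pm k_0})$ in some order. The spaces $Z_\kappa^{t,\tau}$ are invariant under shifts of the index, so the last assertion follows.
\end{proof}

We shall use the classical inclusions (\cite{Fei}, \cite[Lemma 2.1]{KS})
\begin{equation}\label{classical}
M^{b,\min(b,b')}\hookrightarrow L^b\hookrightarrow M^{b,\max(b,b')},\qquad1\le b\le\infty.
\end{equation}
For $b<1$ and $g$ with compact spectrum, $\|g\|_b\le\|g\|_{M^{b,b}}$ by the $b$-triangle inequality.

We also need a local form of \eqref{classical}. Let $E_j$ denote averaging over the dyadic cubes of side $1/\lambda_j$. For $b<\infty$, put
\[
[h]_{j;p,b}=\|(E_j|h|^b)^{1/b}\|_p .
\]
The next lemma is a version of the Hausdorff--Young inequality for amalgam spaces.

\begin{lemma}\label{HY}
Let $g$ have compact spectrum.
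\begin{enumerate}
\item If $0<p\le2$ and $1\le b\le2$, then $\|g\|_{X_j^{p,b'}}\lesssim[g]_{j;p,b}$.
\item If $2\le p\le\infty$ and $2\le b<\infty$, then $[g]_{j;p,b}\lesssim\|g\|_{X_j^{p,b'}}$.
\end{enumerate}
\end{lemma}

\begin{proof}
By scaling we may take $j=0$. Let $Q_z=z+[0,1)^n$ for $z\in\Z^n$. We have $|\varphi(D-k)g(x)|=|\int\varphi^\vee(x-y)g(y)e^{-ik\cdot y}dy|$. Splitting the integral over the $Q_z$ and applying the Hausdorff--Young inequality for Fourier series, we obtain
\[
\|\{\varphi(D-k)g(x)\}_k\|_{\ell^{b'}}\lesssim\sum_z\langle x-z\rangle^{-M}\|g\|_{L^b(Q_z)}
\]
for every $M$. The $L^p$ quasi-norm of the right side is $\lesssim[g]_{0;p,b}$. Since $p\le b'$, Minkowski's inequality gives (1). The spectrum of $g$ played no role here. So (2) follows by duality from
\[
\Big|\int g\bar v\Big|\lesssim\|g\|_{M^{p,b'}}\|v\|_{M^{p',b}}\lesssim\|g\|_{M^{p,b'}}[v]_{0;p',b'}.\qedhere
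\]
\end{proof}

\section{Sufficient conditions}

We begin with estimates on one dyadic shell. Parts (1) and (3) below are essentially the known Besov inclusions \cite{HW,ST,Toft}.

\begin{lemma}\label{shell}
Let $g$ have spectrum in $\{|\xi|\le2^{j+1}\}$, and let $h$ be a $j$-step function.
\begin{enumerate}
\item If $u\le b\le\infty$, then $\|g\|_b\lesssim2^{-j\sigma_2(b)}\|g\|_{X_j}$.
\item If $u\le p$, $b<\infty$ and $\max(1/p,1/b)\le\min(1/2,1-1/q)$, then
\[
[g]_{j;p,b}\lesssim N_j^{1/p-1/b}\,2^{-j\sigma_2(p)}\|g\|_{X_j}.
\]
\item If $0<b\le u$, then $\|\Pi_jh\|_{X_j}\lesssim2^{j\sigma_1(b)}\|h\|_b$.
\item If $p\le u$ and $\min(1/p,1/b)\ge\max(1/2,1-1/q)$, then
\[
\|\Pi_jh\|_{X_j}\lesssim N_j^{1/b-1/p}\,2^{j\sigma_1(p)}[h]_{j;p,b}.
\]
\end{enumerate}
\end{lemma}

\begin{proof}
Only $O(N_j)$ indices $k$ contribute to the norms of $v=g$ and $v=\Pi_jh$. By \eqref{nik} and H\"older's inequality,
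\begin{equation}\label{change}
\|v\|_{X_j^{b,q_1}}\lesssim\lambda_j^{n(1/a-1/b)}N_j^{(1/q_1-1/q_0)_+}\|v\|_{X_j^{a,q_0}},\qquad a\le b.
\end{equation}
Since $-\nu_2(b,q)=(\max(1/b,1-1/b)-1/q)_+$, part (1) follows from \eqref{classical} and the remark after it, together with \eqref{change} and \eqref{sigma}. Part (2) follows in the same way from Lemma \ref{HY}(2), because $\nu_2(p,q)=d_2$ there.

For every $M$ we have $|\Pi_jh|\lesssim|h|*(2^{jn}\langle2^j\cdot\rangle^{-M})$. Let $b\ge1$. Then Young's inequality gives $\|\Pi_jh\|_b\lesssim\|h\|_b$. Applied to each pair of cubes $Q,Q'$ of side $1/\lambda_j\ge2^{-j}$, it also gives
\[
\|\Pi_jh\|_{L^b(Q)}\lesssim\sum_{Q'}\langle\lambda_j\operatorname{dist}(Q,Q')\rangle^{n-M}\|h\|_{L^b(Q')}.
\]
Hence $[\Pi_jh]_{j;p,b}\lesssim[h]_{j;p,b}$ for all $p>0$. For $b\ge1$, part (3) now follows from \eqref{classical} and \eqref{change}. Part (4) follows from Lemma \ref{HY}(1) and \eqref{change}, because $\nu_1(p,q)=d_2$ there.

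Let $b<1$. Each cube of side $1/\lambda_j$ consists of $N_j$ cubes on which $h$ is constant. Therefore $[h]_{j;p,1}\le N_j^{1/b-1}[h]_{j;p,b}$, and (4) follows from the case $b=1$. Taking $p=b$ in (4) gives (3).
\end{proof}

To sum over the shells we use a standard almost-orthogonality device.

\begin{lemma}\label{bilinear}
Let $p<\infty$ and $\delta>0$. Suppose that $h_j\ge0$ and $\|h_ih_j\|_{p/2}\lesssim2^{-\delta|i-j|}c_ic_j$ for all $i,j$. Then $\|\{h_j\}\|_{L^p(\ell^r)}\lesssim\|c\|_{\ell^p}$ for every $r>0$.
\end{lemma}

\begin{proof}
Choose an integer $m\ge2$ with $p/m\le r$. Expanding the $m$-th power and using H\"older's inequality, we get
\begin{align*}
\int\Big(\sum_jh_j^{p/m}\Big)^m
&\le m!\sum_{j_1\le\dots\le j_m}\|h_{j_1}h_{j_m}\|_{p/2}^{p/m}\prod_{1<i<m}\|h_{j_i}\|_p^{p/m}\\
&\lesssim\sum_{j_1\le\dots\le j_m}2^{-\delta p(j_m-j_1)/m}(c_{j_1}^p+\dots+c_{j_m}^p)\lesssim\sum_jc_j^p.\qedhere
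\end{align*}
\end{proof}

Fix $\kappa$, and suppose that $p<\infty$ and that the type is II or III. Write $\Gamma_\kappa=[\gamma_-,\gamma_+]$ and $Z=Z_\kappa$. We call the case $u\ne p$ \emph{global}. In that case either $\gamma_-=\gamma_+\ne0$ (type II) or $\gamma_-<\gamma_+<0$ (type III). We call the case $u=p$ \emph{local}, and it is of type II.

In the next two lemmas we keep $\gamma_\pm$, the partition $\mathcal J_\kappa$ and the alternative global/local fixed. We regard $p$, $r$ and $\eps$ as free parameters subject to
\[
0<\eps<\min(1/p,|1/p-1/r|).
\]
Put $1/p_\pm=1/p\pm\eps$ and $\|h\|_{j,0}=\|h\|_{j,0}^*=\|h\|_p$, and define
\begin{align*}
\text{global:}\quad&\|h\|_{j,\pm}=2^{\mp jn\eps\gamma_\pm}\|h\|_{p_\pm},\qquad\|h\|^*_{j,\pm}=2^{\mp jn\eps\gamma_\mp}\|h\|_{p_\pm},\\
\text{local:}\quad&\|h\|_{j,\pm}=\|h\|^*_{j,\pm}=N_j^{\pm\eps}[h]_{j;p,p_\pm}.
\end{align*}
The index $\iota$ runs over $\{-,0,+\}$.

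\begin{lemma}\label{sum}
If $r<p$ and $\max_\iota\|h_j\|_{j,\iota}\le c_j$ for all $j$, then $\|\{h_j\}\|_{L^p(\ell^r)}\lesssim\|c\|_{Z^{p,r}}$.
\end{lemma}

\begin{proof}
We may assume $h_j\ge0$. In the global case with $\gamma_\pm=\gamma\ne0$,
\[
\|h_ih_j\|_{p/2}\le\|h_i\|_{p_-}\|h_j\|_{p_+}\le2^{(j-i)n\eps\gamma}c_ic_j.
\]
The same holds with $i$ and $j$ interchanged, so Lemma \ref{bilinear} applies.

In the local case, let $i\le j$. The grid of $E_j$ refines that of $E_i$, and $p_->p$. Jensen's inequality therefore gives $[h_i]_{j;p,p_-}\le[h_i]_{i;p,p_-}$. We apply H\"older's inequality on each cube of side $1/\lambda_j$, and then the Cauchy--Schwarz inequality, to get
\[
\|h_ih_j\|_{p/2}\le[h_i]_{j;p,p_-}[h_j]_{j;p,p_+}\le(N_i/N_j)^\eps c_ic_j.
\]
Since $\alpha<1$, Lemma \ref{bilinear} applies again.

Finally, let $\gamma_-<\gamma_+<0$. Put $H_m=(\sum_{j\in J_m}h_j^r)^{1/r}$ and $C_m=\|c\|_{\ell^r(J_m)}$. Since $r<p_+<p<p_-$, Minkowski's inequality gives $\|H_m\|_p\le C_m$ and
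\[
\|H_m\|_{p_+}\le2^{-(2^m-1)n\eps|\gamma_+|}C_m,\qquad\|H_m\|_{p_-}\le2^{2^{m+1}n\eps|\gamma_-|}C_m.
\]
Thus $\|H_mH_{m'}\|_{p/2}\le C_mC_{m'}$ always. If $m'-m$ exceeds a fixed constant, then also
\[
\|H_mH_{m'}\|_{p/2}\le\|H_m\|_{p_-}\|H_{m'}\|_{p_+}\le2^{-\delta2^{m'}}C_mC_{m'}
\]
for some $\delta>0$. It remains to apply Lemma \ref{bilinear} to $\{H_m\}$.
\end{proof}

For a $j$-step function $h$, put $K_j(h)=\inf\sum_\iota\|h1_{A_\iota}\|^*_{j,\iota}$. The infimum is over the partitions $\R^n=A_-\cup A_0\cup A_+$ into unions of dyadic cubes of side $2^{-j}$. The next proof takes powers and then dualizes, as in Vyb\'iral's proof \cite{Vyb} of the Jawerth--Franke embeddings.

\begin{lemma}\label{dual}
If $p<r\le\infty$ and each $h_j$ is a $j$-step function, then
\[
\|\{K_j(h_j)\}\|_{Z^{p,r}}\lesssim\|\{h_j\}\|_{L^p(\ell^r)}.
\]
\end{lemma}

\begin{proof}
Replacing $(h_j,p,r,\eps)$ by $(|h_j|^\theta,p/\theta,r/\theta,\theta\eps)$ raises both sides to the power $\theta$, up to constants. So we may assume $p_+>1$. We may also assume that the right side is finite.

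On $j$-step functions, the three norms $\|\cdot\|^*_{j,\iota}$ are mixed sequence norms with exponents in $(1,\infty)$. With respect to $\int hv$, the dual of $\|\cdot\|^*_{j,\iota}$ is the norm $\|\cdot\|_{j,-\iota}$ formed with $p'$ in place of $p$. Let $\|\cdot\|_\Sigma$ be the norm of the sum of the three spaces. If $h=\sum_\iota h^\iota$, we can assign to each cube an index $\iota$ for which $|h|\le3|h^\iota|$ on that cube. This shows that $K_j(h)\le3\|h\|_\Sigma$.

The dual of the sum is the intersection of the duals (\cite[Theorem 2.7.1]{BL}). Hence there are $j$-step functions $v_j$ such that $K_j(h_j)\le3\int|h_jv_j|$ and $\max_\iota\|v_j\|_{j,\iota}\le1$, these norms being formed with $p'$. The triple $(p',r',\eps)$ satisfies the hypotheses of Lemma \ref{sum}. For finitely supported $a_j\ge0$, we conclude that
\begin{align*}
\sum_ja_jK_j(h_j)&\le3\|\{h_j\}\|_{L^p(\ell^r)}\|\{a_jv_j\}\|_{L^{p'}(\ell^{r'})}\\
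&\lesssim\|\{h_j\}\|_{L^p(\ell^r)}\|a\|_{Z^{p',r'}}.
\end{align*}
Taking the supremum over $a$ proves the lemma.
\end{proof}

We now return to the original parameters. Put
\[
c_j^\kappa(f)=2^{j(s-\sigma_\kappa)}\|\Delta_jf\|_{X_j},\qquad Y_1=Z_1^{p,\max(p,r)},\qquad Y_2=Z_2^{p,\min(p,r)}.
\]

\begin{proposition}\label{upper}
If $p\le u$, then $\|c^1(f)\|_{Y_1}\lesssim\|f\|_{F^{p,r}_s}$. If $u\le p$, then $\|f\|_{F^{p,r}_s}\lesssim\|c^2(f)\|_{Y_2}$.
\end{proposition}

\begin{proof}
As functions of $1/p$, the indices $\sigma_1$ and $\sigma_2$ are the maximum and the minimum of three affine functions with slopes $-n\gamma_i$. Hence, for $p<\infty$ and small $\eps$,
\begin{equation}\label{slopes}
\sigma_1(p_\pm)=\sigma_1(p)\mp n\eps\gamma_\mp,\qquad\sigma_2(p_\pm)=\sigma_2(p)\mp n\eps\gamma_\pm,
\end{equation}
where $\gamma_\pm$ are the endpoints of $\Gamma_1$ and of $\Gamma_2$, respectively.

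(i) \emph{The first inequality.} Let $h_j$ be as in \eqref{sample}. Lemma \ref{shell}(3) gives $c^1_j(f)\lesssim\|h_j\|_p$. If $r\le p$ or the type is I, the claim follows from \eqref{sample} and Minkowski's inequality, or from \eqref{Finf} when $p=\infty$.

Otherwise $p<r$ and the type is II or III. For small $\eps$, every $j$-step function $h$ satisfies
\[
2^{-j\sigma_1}\|\Pi_jh\|_{X_j}\lesssim\|h\|^*_{j,\iota}\qquad(\iota=-,0,+).
\]
In the global case this follows from Lemma \ref{shell}(3) and \eqref{slopes}, since $p_\pm<u$. In the local case, $\Gamma_1=\{-1\}$ means that $p<2$ and $1/p+1/q>1$, so Lemma \ref{shell}(4) applies with $b=p_\pm$. As $\Pi_j$ is linear, we obtain $c^1_j(f)\lesssim K_j(h_j)$. Lemma \ref{dual} and \eqref{sample} now give the claim.

(ii) \emph{The second inequality.} Put $g_j=2^{js}\Delta_jf$ and $c_j=c^2_j(f)$. Lemma \ref{shell}(1) gives $\|g_j\|_p\lesssim c_j$. This suffices if $r\ge p$ or the type is I, again by Minkowski's inequality and \eqref{Finf}.

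Let $r<p<\infty$ and let the type be II or III. Then $\max_\iota\|g_j\|_{j,\iota}\lesssim c_j$ for small $\eps$. In the global case this follows from Lemma \ref{shell}(1) and \eqref{slopes}. In the local case $p>2$ and $1/p+1/q<1$, so it follows from Lemma \ref{shell}(2). Lemma \ref{sum} gives the claim.

It remains to treat $r<p=\infty$. Let $Q$ be a dyadic cube of side $2^{-i}$, and let $j\ge i$. In type II we have $q>1$. Choose a finite $b\ge\max(2,r,q')$. Lemma \ref{shell}(2) gives $E_j|g_j|^b\lesssim N_j^{-1}c_j^b$. Therefore
\[
\frac1{|Q|}\int_Q|g_j|^b\lesssim\max\{1,(2^i/\lambda_j)^n\}N_j^{-1}c_j^b\lesssim2^{-(j-i)n(1-\alpha)}c_j^b.
\]
By H\"older's inequality and summation over $j\ge i$, we get $\|f\|_{F^{\infty,r}_s}\lesssim\|c\|_{\ell^\infty}$.

In type III we have $q\le1$, $u<\infty$ and $\alpha>0$. Choose a finite $b\ge\max(1,u,r)$. Then $\nu_2(b,q)=\nu_2(\infty,q)=0$, and Lemma \ref{shell}(1) gives $\|g_j\|_b^b\lesssim2^{-jn\alpha}c_j^b$. Since also $\|g_j\|_\infty\lesssim c_j$, we have
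\[
\frac1{|Q|}\int_Q|g_j|^r\lesssim\min\{1,2^{(i-\alpha j)nr/b}\}\,c_j^r.
\]
The range $i\le j\le i/\alpha$ meets boundedly many blocks $J_m$, and the remaining terms are bounded by a geometric series. Hence $\|f\|_{F^{\infty,r}_s}\lesssim\sup_m\|c\|_{\ell^r(J_m)}$.
\end{proof}

\begin{proof}[\sc Proof of Theorem \ref{main} (``if'' part)]
Lemma \ref{blocks} gives
\begin{align*}
\|f\|_{M^{u,q}_{\omega,\alpha}}&\lesssim\|\{2^{j(\sigma_1-s)}\omega_j^+c_j^1(f)\}\|_{\ell^q},\\
\|f\|_{M^{u,q}_{\omega,\alpha}}&\gtrsim\|\{2^{j(\sigma_2-s)}\omega_j^-c_j^2(f)\}\|_{\ell^q}.
\end{align*}
Combine these with \eqref{holder} and Proposition \ref{upper}.
\end{proof}

\section{Necessary conditions}

All our test functions come from one family. Fix an even $\eta\in\mathcal S(\R)$ with $\widehat\eta\ge0$, $\operatorname{supp}\widehat\eta\subset[-1/4,1/4]$ and $\widehat\eta=1$ on $[-1/8,1/8]$. Then $\eta\gtrsim1$ on $[-1,1]$. Let $\epsilon_l=\pm1$ be the Rudin--Shapiro signs \cite{Rud}, so that $\epsilon_0=1$ and $|\sum_{l<L}\epsilon_le^{ily}|\le C\sqrt L$ for all $L$ and $y$.

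For integers $S,L\ge1$ and $\rho>0$, put $\Lambda=4\lceil1/\rho\rceil$ and
\[
v(y)=L^{-1/2}\sum_{m=0}^{S-1}\sum_{l=0}^{L-1}\epsilon_l\,e^{i\Lambda(mL+l)y}\,\eta(y/\rho-m),\qquad G(x)=\prod_{i=1}^nv(x_i).
\]

\begin{lemma}\label{G}
Uniformly in $S,L,\rho$, we have $|G(x)|\le C_M\langle x/(S\rho)\rangle^{-M}$ for every $M$, $\|G\|_2^2\approx(S\rho)^n$, and $\|G\|_{M^{u,q}}\approx A^n$, where
\[
A=L^{-1/2}(SL)^{1/q}\times\begin{cases}\rho^{1/u}&\text{if }\rho\ge1,\\ \rho^{1-1/q}&\text{if }\rho\le1.\end{cases}
\]
\end{lemma}

\begin{proof}
The first bound follows from $|v(y)|\le C\sum_{m<S}|\eta(y/\rho-m)|$. The function $G$ is a sum of $(SL)^n$ terms. Their spectra lie in cubes of side $1/(2\rho)$, centered at distinct points $\xi^0\in\Lambda\Z^n$ and at mutual distance at least $3$. Plancherel's theorem gives the second assertion. Moreover, each $\varphi(D-k)$ annihilates all terms but at most one.

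If $\rho\ge1$, each term is reproduced by one $\varphi(D-k)$ and annihilated by the others. This gives the formula for $A$.

Let $\rho\le1$. Up to a translation and a unimodular constant, a nonzero piece $\varphi(D-k)G$ is $L^{-n/2}\rho^n$ times the inverse Fourier transform of
\[
\varphi(\xi-k)\prod_i\widehat\eta(\rho(\xi_i-\xi_i^0)).
\]
This is a nonnegative bump of unit size with uniformly bounded derivatives, so its inverse transform has $L^u$ quasi-norm $O(1)$. For each $\xi^0$ it is nonzero for $O(\rho^{-n})$ values of $k$. Its integral is $\gtrsim1$ for the $\gtrsim\rho^{-n}$ values of $k$ with $|k-\xi^0|_\infty\le1/(8\rho)$. For those $k$ the inverse transform is $\gtrsim1$ at the origin, so its $L^u$ quasi-norm is $\gtrsim1$ by \eqref{nik}. The formula follows.
\end{proof}

Fix $\kappa$ and write $\Gamma_\kappa=[\gamma_-,\gamma_+]$. We call $g\in\mathcal S$ a \emph{$(j,R)$-packet} if $\Delta_jg=g$, $\Delta_ig=0$ for $i\ne j$, and
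\[
|g(x)|\le C_M\langle x/R\rangle^{-M},\qquad\|g\|_2^2\gtrsim R^n,\qquad\|g\|_{X_j}\approx2^{j\sigma_\kappa}R^{n/p},
\]
with constants independent of $j$ and $R$. The first two estimates imply that $|g|\gtrsim1$ on a fixed proportion of a ball $B(0,C_0R)$. In particular, $\|g\|_p\approx R^{n/p}$.

\begin{lemma}\label{packets}
There is $j_0\ge1$ such that, for $j\ge j_0$, a $(j,R)$-packet exists whenever $2^{j\gamma_-}\le R\le2^{j\gamma_+}$. If $u=p$ and $\Gamma_\kappa\ne\{-1\}$, one also exists for every $R\ge2^j$.
\end{lemma}

\begin{proof}
Put $T=[2^j/(32n\lambda_j)]$. For $j\ge j_0$ we have $T\ge1$ and $T^n\approx N_j$. Suppose that $SL\max(1,1/\rho)\le T$, and put
\[
g(x)=e^{i2^jx_1}G(\lambda_jx).
\]
The spectrum of $g$ lies in $\{\frac34 2^j\le|\xi|\le\frac54 2^j\}$, where $\psi_j=1$ and the other $\psi_i$ vanish. Since $2^j/\lambda_j$ is an integer, $\|g\|_{X_j}\approx\lambda_j^{-n/u}A^n$. By Lemma \ref{G} and \eqref{sigma}, $g$ is a $(j,R)$-packet provided that
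\[
R\approx S\rho/\lambda_j\qquad\text{and}\qquad B:=A(S\rho)^{-1/p}\approx T^{\nu_\kappa}.
\]
A direct computation gives
\[
B=\begin{cases}
S^{d_3}\rho^{1/u-1/p}&\text{if }L=1,\ \rho\ge1,\\
\rho^{-d_2}&\text{if }S=L=1,\ \rho\le1,\\
(SL/\rho)^{d_2}&\text{if }p=2,\ \rho\le1.
\end{cases}
\]
Let $E=\{i:d_i=\nu_\kappa\}$, and note that $d_2=d_3$ only when $p=2$. Each of the following choices gives $B\approx T^{\nu_\kappa}$:
\[
\begin{array}{l|l}
1\in E&S=L=\rho=1\\
2\in E&S=L=1,\ \rho=1/T\\
3\in E&L=\rho=1,\ S=T\\
1,2\in E&S=L=1,\ 1/T\le\rho\le1\\
1,3\in E&L=\rho=1,\ 1\le S\le T\\
2,3\in E&S=1,\ 1/T\le\rho\le1,\ L=[\rho T]\\
2,3\in E&\rho=1,\ 1\le S\le T,\ L=[T/S].
\end{array}
\]
The first three rows give $R\approx2^{j\gamma_1}$, $2^{j\gamma_2}$ and $2^{j\gamma_3}$. The other rows give all intermediate values, up to a bounded factor.

If $u=p$ and $\Gamma_\kappa\ne\{-1\}$, then the first or the third row is available. In those rows $\rho$ may be increased arbitrarily without changing $B$.
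\end{proof}

The next result shows that the spaces $Y_\kappa$ in Proposition \ref{upper} are optimal. Moving test functions far apart is a familiar argument, used for instance in \cite{GWZ}.

\begin{proposition}\label{lower}
Let $c_j\ge0$ be finitely supported in $\{j\ge j_0\}$.
\begin{enumerate}
\item If $p\le u$, there is $f\in\mathcal S$ with $c_j^1(f)\gtrsim c_j$ for all $j$ and $\|f\|_{F^{p,r}_s}\lesssim\|c\|_{Y_1}$.
\item If $u\le p$, there is $f\in\mathcal S$ with $c_j^2(f)\lesssim c_j$ for all $j$ and $\|f\|_{F^{p,r}_s}\gtrsim\|c\|_{Y_2}$.
\end{enumerate}
\end{proposition}

\begin{proof}
We postpone the case $\kappa=2$, $p=\infty$. Divide the support of $c$ into groups $J$ as follows.
\begin{itemize}
\item If $Y_\kappa=\ell^p$, the groups are single points. This covers type II, the case $\kappa=1$, $r\le p$, and the case $\kappa=2$, $r\ge p$.
\item Otherwise, in type I there is one group.
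\item Otherwise, in type III we cut each $J_m$ into boundedly many intervals $J$ with $\max J\le(\gamma_-/\gamma_+)\min J$.
\end{itemize}
In all cases $\|c\|_{Y_\kappa}\approx\|\{\|c\|_{\ell^r(J)}\}_J\|_{\ell^p}$.

By Lemma \ref{packets}, each group has a radius $R_J$ such that $(j,R_J)$-packets $g_j$ exist for all $j\in J$. In type I, take $R_J=1$ if $u\ne p$, and $R_J=2^{\max J}$ if $u=p$. In type III, take $R_J=2^{\gamma_-\min J}$. Put
\[
f_J=R_J^{-n/p}\sum_{j\in J}2^{-js}c_jg_j,\qquad H_J=R_J^{-n/p}\|\{c_jg_j\}_{j\in J}\|_{\ell^r}.
\]
The decay of the packets gives $\|H_J\|_p\lesssim\|c\|_{\ell^r(J)}$. The reverse inequality is clear if $J$ is a point. It also holds if $r<p$: on the ball $\Omega=B(0,C_0R_J)$, H\"older's inequality gives
\[
\|H_J\|_p\gtrsim\Big(\sum_{j\in J}\frac{c_j^r}{|\Omega|}\int_\Omega|g_j|^r\Big)^{1/r}\gtrsim\|c\|_{\ell^r(J)}.
\]
Let $f=\sum_Jf_J(\cdot-x_J)$. Then $c_j^\kappa(f)\approx c_j$, whatever the points $x_J$ are. As their mutual distances tend to infinity,
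\[
\|\{2^{js}\Delta_jf\}\|_{L^p(\ell^r)}\longrightarrow\|\{\|H_J\|_p\}_J\|_{\ell^p}.
\]
This proves (1), using \eqref{Finf} when $p=\infty$. It also proves (2) for $p<\infty$.

Now let $\kappa=2$ and $p=\infty$. If $Y_2=\ell^\infty$, one packet and \eqref{Finf} suffice. Otherwise $r<\infty$, $q\le1$ and $\nu_2=d_1$. We use the functions $g_j$ from the proof of Lemma \ref{packets} with $S=L=1$.

In type I we have $u=\infty$ or $\alpha=0$, so we may take $\rho=\lambda_j$. Then $|g_j|\gtrsim1$ on $Q=[0,1)^n$ for all $j$, and $f=\sum2^{-js}c_jg_j$ has the required properties.

In type III take $\rho=1$. There is an interval $J\subset[i,i/\alpha]$ with $i=\min J\ge j_0$ and $\|c\|_{\ell^r(J)}\gtrsim\|c\|_{Y_2}$. For $j\in J$ we have $\lambda_j\le2^i$, so $|g_j|\gtrsim1$ on $Q=[0,2^{-i})^n$. Testing the norm on $Q$ shows that $f=\sum_{j\in J}2^{-js}c_jg_j$ has the required properties.
\end{proof}

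\begin{proof}[\sc Proof of Theorem \ref{main} (``only if'' part)]
For large $R$, the function $f(x)=\prod_i\eta(x_i/R)$ satisfies $\|f\|_{F^{p,r}_s}\approx R^{n/p}$ and $\|f\|_{M^{u,q}_{\omega,\alpha}}\approx R^{n/u}$. This forces $p\le u$ in (1) and $u\le p$ in (2).

By Proposition \ref{lower} and Lemma \ref{blocks}, the two inclusions imply, respectively,
\[
\|\{2^{j(\sigma_1-s)}\omega_j^-c_j\}\|_{\ell^q}\lesssim\|c\|_{Y_1},\qquad
\|c\|_{Y_2}\lesssim\|\{2^{j(\sigma_2-s)}\omega_j^+c_j\}\|_{\ell^q}
\]
for all $c$ finitely supported in $\{j\ge j_0\}$. Now \eqref{holder} and the last assertion of Lemma \ref{blocks} give the stated conditions.
\end{proof}

\section{Applications}

\subsection{Sobolev spaces}
For $L^p_s$ the distinction between the types disappears. The following result contains Theorem \ref{KS}. For power weights it is due to \cite{ZGG}. Part (2) with $s$ a nonnegative integer overlaps with \cite{Voi} when $p\le2$ or $p=\infty$.

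\begin{theorem}\label{Sob}
Let $1\le p\le\infty$ and let $\omega$ be admissible.
\begin{enumerate}
\item $L^p_s\hookrightarrow M^{u,q}_{\omega,\alpha}$ if and only if $p\le u$ and $\{2^{j(\sigma_1-s)}\omega(2^j)\}\in\ell^t$. Here $1/t=(1/q-1/p)_+$ if $p>1$, and $t=q$ if $p=1$.
\item $M^{u,q}_{\omega,\alpha}\hookrightarrow L^p_s$ if and only if $u\le p$ and $\{2^{j(s-\sigma_2)}/\omega(2^j)\}\in\ell^t$. Here $1/t=(1/p-1/q)_+$ if $p<\infty$, and $1/t=(1-1/q)_+$ if $p=\infty$.
\end{enumerate}
\end{theorem}

\begin{proof}
For $1<p<\infty$, apply Theorem \ref{main} with $r=2$. We have $\tau\ne t$ only if $p,q<2$ in (1), or $p,q>2$ in (2). In both cases $\Gamma_\kappa=\{-1\}$, so $Z_\kappa^{t,\tau}=\ell^t$.

Let $p\in\{1,\infty\}$. By \eqref{nik}, $\|\Delta_j\langle D\rangle^sf\|_{X_j}\approx2^{js}\|\Delta_jf\|_{X_j}$, so we may assume $s=0$. Sufficiency follows from Lemmas \ref{blocks} and \ref{shell}, \eqref{sample}, and
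\[
\sup_j\|\Delta_jf\|_p\lesssim\|f\|_p\le\sum_j\|\Delta_jf\|_p.
\]

The conditions on $u$ are necessary as in Section 4. For (1) with $p=\infty$ and for (2) with $p=1$, test with a sum of single packets translated far apart.

For (2) with $p=\infty$, one of the first two rows of the table in Lemma \ref{packets} is available. Those packets satisfy $g_j(0)=\eta(0)^n>0$. Hence $\|\sum c_jg_j\|_\infty\gtrsim\sum c_j$ for $c_j\ge0$, and the condition follows from \eqref{holder}.

For (1) with $p=1$, take $f=(\psi_0(2^{-i}\cdot))^\vee$, whose $L^1$ norm does not depend on $i$. For $j<i$ we have $\Delta_jf=\psi_j^\vee$. For large $j$, $\psi_j=1$ on the supports of $\gtrsim N_j$ of the functions $\varphi(\cdot/\lambda_j-k)$. Therefore $\|\psi_j^\vee\|_{X_j}\gtrsim N_j^{1/q}\lambda_j^{n(1-1/u)}\approx2^{j\sigma_1}$. Letting $i\to\infty$ gives the condition.
\end{proof}

\subsection{Unimodular Fourier multipliers}
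Let $\beta>2$, $U=e^{i|D|^\beta}$ and $\delta=(\beta-2)n|1/p-1/2|$. As in \cite{KS}, boundedness means an estimate on $\mathcal S$. The ``if'' part of the next theorem is \cite[Corollary 5.4]{KS}. Kobayashi and Sugimoto proved the converse except at the critical value of $s$, and conjectured that it holds there too.

\begin{theorem}
Let $1\le p,q\le\infty$. Then $U$ is bounded from $M^{p,q}_s$ to $L^p$ if and only if $M^{p,q}_{s-\delta}\hookrightarrow L^p$. It is bounded from $L^p_s$ to $M^{p,q}$ if and only if $L^p_{s-\delta}\hookrightarrow M^{p,q}$.
\end{theorem}

In particular, the converse of \cite[Theorem 5.3]{KS} holds, although a passing remark there says otherwise.

\begin{proof}
We prove the ``only if'' parts. For large $k\in\Z^n$, put $w_k(x)=e^{ik\cdot x}\prod_i\eta(x_i)$. On $[-1/4,1/4]^n$, the phase $|k+\xi|^\beta$ equals an affine function plus $|k|^{\beta-2}\Phi_k(\xi)$. The $\Phi_k$ are bounded in $C^\infty$ and have uniformly positive definite Hessians. Stationary phase (\cite[Chapter VIII]{Ste}) therefore gives $\|U^{\pm1}w_k\|_\infty\lesssim|k|^{-(\beta-2)n/2}$. Since $\|U^{\pm1}w_k\|_2\approx1$, H\"older's inequality yields
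\begin{equation}\label{disp}
\|U^{\pm1}w_k\|_p\gtrsim|k|^\delta\quad(p\le2),\qquad\|U^{\pm1}w_k\|_p\lesssim|k|^{-\delta}\quad(p\ge2).
\end{equation}
Suppose that $U$ is bounded from $M^{p,q}_s$ to $L^p$.

(i) Let $p\le2$. Test with finite sums $\sum a_kw_k(\cdot-x_k)$, and move the points $x_k$ far apart. By \eqref{disp}, $\|\{|k|^\delta a_k\}\|_{\ell^p}\lesssim\|\{|k|^sa_k\}\|_{\ell^q}$. Hence $s-\delta\ge0$ if $q\le p$, and $s-\delta>n(1/p-1/q)$ if $q>p$.

(ii) Let $p>2$. Testing with $U^{-1}w_k$ gives $s-\delta\ge0$. Next, let $V_j$ be the sum of the $w_k$ over the lattice points $k\in(2^j,0,\dots,0)+[0,2^j)^n$. Then $|V_j(x)|\gtrsim2^{jn}$ for $|x|\le2^{-j}$. For a finite sum $f=U^{-1}\sum a_jV_j(\cdot-x_j)$ over large $j$, with $a_j\ge0$, \eqref{disp} gives
\[
\|f\|_{M^{p,q}_s}\lesssim\|\{2^{j(s-\delta+n/q)}a_j\}\|_{\ell^q}.
\]
If $p<\infty$ and the $x_j$ are far apart, then $\|Uf\|_p\gtrsim\|\{2^{jn/p'}a_j\}\|_{\ell^p}$. If $p=\infty$ and all $x_j=0$, then $\|Uf\|_\infty\gtrsim\sum2^{jn}a_j$. It follows that $s-\delta\ge n(1-1/p-1/q)$. The inequality is strict if $q>p$, or if $p=\infty$ and $q>1$.

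By Theorem \ref{KS}, the conditions found in (i) and (ii) say exactly that $M^{p,q}_{s-\delta}\hookrightarrow L^p$.

The same argument applies to $U^{-1}$, and it uses only Schwartz functions whose spectra avoid the origin. If $U$ is bounded from $L^p_s$ to $M^{p,q}$, duality gives $\|U^{-1}g\|_{p'}\lesssim\|g\|_{M^{p',q'}_s}$ for all such $g$. Hence $M^{p',q'}_{s-\delta}\hookrightarrow L^{p'}$. By Theorem \ref{KS} and the identity $\nu_2(p',q')=-\nu_1(p,q)$, this is equivalent to $L^p_{s-\delta}\hookrightarrow M^{p,q}$.
\end{proof}

\end{document}
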